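\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\title{Solution operators for convolution equations on arbitrary convex sets in $\mathbb C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\ee{\mathbf e}
\def\dbar{\bar\partial}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle

\begin{abstract}
We characterize, among all convex subsets $Q$ of $\CC^N$, those for which every nonzero
constant coefficient differential operator of finite or infinite order has a continuous linear
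right inverse on the space of germs of analytic functions on $Q$. The criterion is a
two-constants inequality along segments. It also governs convolution operators of regular
growth and exponential series with continuous linear coefficients. For a large class of sets
it is expressed through the boundary behavior of two pluricomplex Green functions. In $\CC^2$
there is a convex set which has the property although neither its interior nor its closure does.

\medskip
{\bf Keywords:} convolution equation, germs of analytic functions, continuous linear right
inverse, exponential series, pluricomplex Green function
\end{abstract}

\section{Introduction}

The starting point of this paper is the work of Melikhov and Khanina \cite{MK1,MK2} on
convolution operators $T_\mu:A(Q+M)\to A(Q)$. Here $Q$ is a convex set, $M$ is a convex compact
set, $A(X)$ is the space of germs of analytic functions on $X$, and $\mu\in A(M)'$. For
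$M=\{0\}$ one obtains the differential operators of finite or infinite order. The question is
whether $T_\mu$ has a continuous linear right inverse (CLRI). It is the analytic counterpart of
the problem of L.~Schwartz solved in \cite{MTV}. For planar sets with a countable basis of convex
neighborhoods, \cite[Corollary 1]{MK2} uses conformal maps to decide when all surjective
operators have a CLRI.

In several variables, Meise and Taylor \cite{MT} proved that a CLRI always exists for $Q=\CC^N$.
The sets on which all nonzero differential operators have a CLRI were then studied among bounded
convex domains by Momm \cite{Momm}, and among convex compact sets and convex locally closed sets
by Melikhov and Momm \cite{MM95,MM00}. In all these works $Q$ has a countable basis of
neighborhoods or a countable fundamental system of compact subsets.

We solve this problem for all convex sets in all dimensions (Theorem 1). Nothing is assumed about
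boundedness, the interior, or the part of the boundary that belongs to $Q$. The same criterion
decides when the elements of $A(Q)$ have exponential expansions with continuous linear
coefficients. For bounded locally closed sets, conditions for such expansions were given in
\cite{MM11}; for $N>1$ they are only sufficient. Theorem 2 puts the criterion into a local form,
which is the several-variable analogue of \cite[Corollary 1]{MK2} and needs no countability.
Theorem 3 shows that the two local conditions occurring there are independent for $N=2$. We do not
discuss individual operators on sets that fail the criterion.

The following ideas come from earlier work. The role of families of functions with global upper
bounds and a lower bound at one point is known from \cite{MT,Momm,MK1}. The passage from linear
expansions to right inverses appears in \cite{KM}. Our reproducing kernel is an instance of the
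weighted formulas of Berndtsson and Andersson \cite{BA,And}. The contour argument in Lemma 2.2 is
a discrete variant of the Dyn'kin--Helffer--Sj\"ostrand formula.

\section{A criterion for arbitrary convex sets}

\subsection{Spaces of germs and the two-constants condition}

We write $\pr wz=\sum w_jz_j$, $e_t(w)=\exp\pr wt$, $H_X(z)=\sup_{w\in X}\re\pr wz$ and
$\|f\|_X=\sup_X|f|$. The closed unit ball is $B$, and $B(q,\delta)$ is an open ball. Throughout,
$Q\subset\CC^N$ is nonempty and convex. The space $A(Q)$ is the locally convex inductive limit
of the Fr\'echet spaces $A(\Omega)$ over all open $\Omega\supset Q$.

For a convex compact set $M$ and $\mu\in A(M)'$ put $T_\mu f(w)=\mu(f(w+\cdot))$ and
$\widehat\mu(z)=\mu(e_z)$. If $M=\{0\}$, then $F=\widehat\mu$ is an arbitrary entire function of
exponential type zero, and $T_\mu=F(D)$. We call $T_\mu$ \emph{regular} if for each
$\varepsilon>0$ and all sufficiently large $|t|$
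\begin{equation}\label{reg}
\max_{|z-t|\le\varepsilon|t|}\log|\widehat\mu(z)|\ge H_M(t)-\varepsilon|t| .
\end{equation}
This is the usual condition of completely regular growth with indicator $H_M$.

\begin{remark}
Every nonzero $F(D)$ is regular. Indeed, let $F(z_0)\ne0$. If \eqref{reg} failed for some
$\varepsilon<1$ along a sequence $t\to\infty$, the means of $\log|F|$ over $B(z_0,3|t|)$ would be
at most $-\varepsilon(\varepsilon/3)^{2N}|t|+o(|t|)$. But they are at least $\log|F(z_0)|$.
\end{remark}

Let $E$ be the largest complex linear subspace with $\overline Q+E=\overline Q$. Write $\CC^N$ as
the orthogonal product $E\times\CC^n$. Let $Q_0$ be the projection of $Q$ to $\CC^n$, and let
$K=\overline{Q_0}$. Then $\overline Q=E\times K$ and $\inn Q=E\times\inn K$. For bounded $Q$ we
simply have $Q_0=Q$.

\begin{definition}
The set $Q$ satisfies the \emph{two-constants condition} (TC) if $Q_0$ is bounded and the
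following holds. For every open $\Omega\supset Q_0$ and every $q\in Q_0$ there are a compact set
$L\subset\Omega$ and $\delta>0$ such that
\begin{equation}\label{TC}
|f((1-\tau)p+\tau x)|\le\|f\|_K^{1-\tau}\,\|f\|_L^{\tau}
\end{equation}
for all polynomials $f$ on $\CC^n$ and all $p\in K$, $x\in B(q,\delta)$, $0<\tau<1$.
\end{definition}

For $Q=\CC^N$ we have $n=0$, and the condition holds trivially. Inequality \eqref{TC} extends to
entire functions by approximation.

\begin{lemma}\label{ext}
Let $Q$ satisfy (TC). Then:
\begin{itemize}
\item[(i)] $\inn Q\ne\emptyset$.
\item[(ii)] For every open $\Omega\supset Q$ there are a convex open set $\Omega_1\supset Q$ and
a continuous linear map $A(\Omega)\to A(\Omega_1)$ which preserves germs on $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $n\ge1$.

(i): Suppose $\inn K=\emptyset$. Then there is a nonconstant complex affine function $\ell$ with
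$1\in\ell(K)\subset[-1,1]$. If $\ell(q)=1$ for some $q\in Q_0$, take $p=q$ and $x\in B(q,\delta)$
with $\ell(x)=1+\delta'>1$. Apply \eqref{TC} with $\tau=m^{-2}$ to $T_m\circ\ell$, where $T_m$ is
the Chebyshev polynomial. This gives $1+\delta'\le T_m(1+\delta'm^{-2})\le C^{1/m}$, which is false
for large $m$. If there is no such $q$, then $\Omega=\{\re(1-\ell)^2>0\}$ contains $Q_0$. Take
$f=\exp(-(1-\ell)^2)$, $\ell(p)=1$ and $x=q$. We get $e^{-4\tau^2}\le\|f\|_L^\tau$ with
$\|f\|_L<1$, which is false for small $\tau$.

(ii): Assume $0\in\inn Q$. Replacing $\Omega$ by $\{w:[0,1]w\subset\Omega\}$, we make it
star-shaped. Then polynomials are dense in $A(\Omega)$. This is classical: if polynomials
$P_m(\zeta)$ tend to $1/(1-\zeta)$ locally uniformly off $[1,\infty)$, then the polynomials
$\frac1{2\pi i}\oint f(\zeta w)P_m(1/\zeta)\,d\zeta/\zeta$, with a contour closely surrounding
$[0,1]$, tend to $f(w)$.

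For open sets write $Y\prec X$ if each compact subset of $Y$ lies in the polynomial hull of a
compact subset of $X$. This relation is transitive and is preserved under unions of the sets $Y$.
By density, it suffices to find a convex open $\Omega_1\supset Q$ with $\Omega_1\prec\Omega$.

For $q\in Q$ take a product of balls $U'\times U''\subset\Omega$ centered at $q$. By Hartogs'
theorem, all functions analytic on $(U'\times U'')\cup(E\times(U''\cap\inn K))\subset\Omega$ extend
to $E\times U''$. The extension map is continuous by the open mapping theorem. Applying this to
the powers of a polynomial, we get $E\times U''\prec\Omega$. Hence $E\times\Omega_0\prec\Omega$
for some open $\Omega_0\supset Q_0$.

Choose $L_q$ and $\delta_q$ for $\Omega_0$ and $q\in Q_0$ as in Definition 1, and put
$Y_q=\conv(K\cup B(q,\delta_q))$. By \eqref{TC}, $rY_q$ lies in the polynomial hull of
$r(K\cup L_q)$. The latter set is compact in $\Omega_0$ for $r<1$ close to $1$. Thus
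$\inn Y_q\prec\Omega_0$. Put $m=2n+1$ and
\[
Y=\conv\bigcup_{q\in Q_0}B(q,\delta_q/m).
\]
Each $w\in Y$ is a convex combination $\sum_{j=1}^m\lambda_j(q_j+b_j)$ with $|b_j|<\delta_{q_j}/m$.
Choose $i$ maximizing $\lambda_i\delta_{q_i}$, and put $b=\sum_j\lambda_jb_j/\lambda_i$. Then
$|b|<\delta_{q_i}$ and $w\in\lambda_i(q_i+b)+(1-\lambda_i)K$, so $w\in\inn Y_{q_i}$. Therefore
$Y\prec\Omega_0$, and we can take $\Omega_1=E\times Y$.
\end{proof}

\subsection{A test operator}

Let $(v_m)_{m\ge1}$ be a dense sequence in the unit sphere of $\CC^N$ in which each term occurs
infinitely often. Divide the square $S_m=\{|\re\lambda|,|\im\lambda|\le m2^m\}$ into $4m^4$ squares
of side $2^m/m$, and let $Z_m$ be the set of their centers. Then $|\lambda|\ge2^m/(2m)\ge1$ on
$Z_m$, so $\sum_m\sum_{\lambda\in Z_m}1/|\lambda|<\infty$. Hence
\[
F_0(z)=\prod_{m\ge1}\prod_{\lambda\in Z_m}\Bigl(1-\frac{\pr{v_m}z}{\lambda}\Bigr)
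\]
is a nonzero entire function of exponential type zero. It does not depend on $Q$.

\begin{lemma}\label{nec}
If $F_0(D)$ has a CLRI on $A(Q)$, then $Q$ satisfies (TC).
\end{lemma}

\begin{proof}
Let $R$ be a CLRI, and let $\partial_v=\sum v_j\partial/\partial w_j$. For $\lambda\in Z_m$ put
$F_{m,\lambda}(z)=F_0(z)/(\pr{v_m}z-\lambda)$. Then $R_{m,\lambda}=F_{m,\lambda}(D)R$ is a right
inverse of $\partial_{v_m}-\lambda$. We have $|F_{m,\lambda}(z)|\le C_\varepsilon e^{\varepsilon|z|}$
uniformly in $m$ and $\lambda$. By Cauchy's estimates,
$\|F_{m,\lambda}(D)y\|_X\le C'_\varepsilon\|y\|_{X+\varepsilon B}$, again uniformly.

Fix an open $\Omega\supset Q$ and $q\in Q$. By Grothendieck's factorization theorem, the map
$A(\Omega)\to A(\{q\})$ induced by $R$ acts continuously into the bounded analytic functions on
some ball about $q$. So there are a ball $U=U(\Omega,q)$ about $q$ and a compact set
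$L=L(\Omega,q)\subset\Omega$ with $\overline U\subset\inn L$, such that the germ of $R_{m,\lambda}f$
at $q$ extends to $U$ and
\begin{equation}\label{equi}
\|R_{m,\lambda}f\|_U\le C\|f\|_L\qquad\text{for all }f\in A(\Omega),\ m\ge1,\ \lambda\in Z_m .
\end{equation}
Let $\widetilde\Omega\supset Q$ be another open set, $p\in Q$ and
$\widetilde L=L(\widetilde\Omega,p)$. We claim that every polynomial $f$ satisfies
\begin{equation}\label{claim}
|f((1-\tau)p+\tau x)|\le\|f\|_{\widetilde L}^{1-\tau}\|f\|_L^\tau,\qquad x\in U,\ 0<\tau<1 .
\end{equation}
By continuity we may assume that $x=p+\sigma v$, where $\sigma\in\CC$ and $v=v_m$ for infinitely
many $m$. Only these $m$ are used below. Put $f_m=f^{2^m}$.

We solve $(\partial_v-\lambda)y=f_m$ in $A(Q)$ by a piecewise analytic function of $\lambda$.
On the closed small square with center $\lambda_0\in Z_m$ put
\[
y(\lambda)=e_sR_{m,\lambda_0}(e_{-s}f_m),\qquad s=(\lambda-\lambda_0)\bar v .
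\]
On $\partial S_m$ we also use the finite sum
$y_\infty(\lambda)=-\sum_{k\ge0}\lambda^{-k-1}\partial_v^kf_m$. All these solutions are bounded by
\begin{equation}\label{two}
e^{o(2^m)}\|f\|_L^{2^m}\ \text{ on }U,\qquad e^{o(2^m)}\|f\|_{\widetilde L}^{2^m}\ \text{ at }p .
\end{equation}
For $y(\lambda)$ this follows from \eqref{equi} and $|s|\le2^m/m$. For $y_\infty(\lambda)$ it follows
from $|\partial_v^kf_m(w)|\le(k/\varepsilon)^k\|f_m\|_{w+\varepsilon B}$, since only
$k\le2^m\deg f$ occur and $|\lambda|\ge m2^m$.

Near $p$, the integral of $y(\lambda)$ around each small square vanishes, while
$\oint_{\partial S_m}y_\infty\,d\lambda=-2\pi if_m$. Grouping these integrals by the edges $I$ of
the grid, we obtain
\[
2\pi if_m=\sum_I\int_Ik_\lambda\,d\lambda\quad\text{near }p .
\]
Here $k_\lambda$ is the difference of the two solutions attached to the edge. Thus
$(\partial_v-\lambda)k_\lambda=0$, and
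\begin{equation}\label{line}
2\pi if_m(p+\zeta v)=\sum_I\int_Ie^{\lambda\zeta}k_\lambda(p)\,d\lambda
\end{equation}
for small $\zeta$. Both sides are entire, so this holds for all $\zeta\in\CC$.

The function $e_{-\lambda\bar v}k_\lambda$ is annihilated by $\partial_v$. Its germs are therefore
pulled back from $\CC^N/\CC v$. Its germ at $q$ continues analytically along $[q,p]\subset Q$ and
along $[q,x]\subset U$. These two paths have the same projection to $\CC^N/\CC v$, so the values at
their ends agree. In other words, the extension of $k_\lambda$ to $U$ satisfies
$k_\lambda(x)=e^{\lambda\sigma}k_\lambda(p)$. Consequently
\[
|e^{\lambda\tau\sigma}k_\lambda(p)|=|k_\lambda(p)|^{1-\tau}|k_\lambda(x)|^\tau .
\]
The edges have total length $O(m^32^m)$. Put $\zeta=\tau\sigma$ in \eqref{line}, use \eqref{two},
take $2^m$-th roots and let $m\to\infty$. This proves \eqref{claim}.

Suppose that $K$ is unbounded. Then $\overline Q$ has a recession direction $v\notin E$. By the
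maximality of $E$ there is $a$ with $H_Q(a)<\infty$ and $\pr va\ne0$. Put
$\ell(w)=\pr wa-H_Q(a)-1$ and $\widetilde\Omega=\Omega=\{\re\ell<0\}$. By Runge's theorem
\eqref{claim} holds for $f=(\ell+1)/(\ell-1)$, and $|f|<1$ on $\Omega$. Take $x=q$ in the relative
interior of $Q$, $p=q+2sv\in Q$ with $s>0$, and $\tau=1/2$. Then $|f(q+sv)|\le\|f\|_L^{1/2}<1$,
whereas $|f(q+sv)|\to1$ as $s\to\infty$. So $K$ is bounded.

Finally, apply \eqref{claim} to polynomials on $\CC^n$, to neighborhoods $\Omega$ of the form
$E\times\Omega_0$, and to $\widetilde\Omega=E\times\inn(K+\varepsilon B)$. Letting
$\varepsilon\to0$ gives \eqref{TC} for $p\in Q_0$, and hence for $p\in K$.
\end{proof}

\subsection{Special families of entire functions}

In this subsection $Q$ satisfies (TC), and $H=H_K$. Let $x\in\CC^n$, and let $L\subset\CC^n$ be
convex and compact. We call the pair $(x,L)$ \emph{good} if \eqref{TC} holds for this $x$ and $L$
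and for all $f$, $p$, $\tau$.

\begin{lemma}\label{peak}
For a good pair $(x,L)$ there are $C>0$ and entire functions $\varphi_t$, $t\in\CC^n$, such that
$\varphi_t(t)=1$ and, for all $z\in\CC^n$,
\[
\log|\varphi_t(z)|\le\min\{H(z)-H(t),\ H_L(z)-\re\pr xt\}+C\sqrt{1+|t|} .
\]
\end{lemma}

\begin{proof}
On the entire functions consider the seminorm
\[
\mathcal N(f)=\inf\bigl\{e^{-H(t)}\|f_0\|_K+e^{-\re\pr xt}\|f_1\|_L:\ f=f_0+f_1,\
f_0,f_1\in A(\CC^n)\bigr\}.
\]
Put $s=C\sqrt{1+|t|}$ and $d=\max_{w\in L}|w-x|$. Suppose that $\mathcal N(e_t)<e^{-s}$. Write
$e_t=f_0+f_1$ with both terms in the braces less than $e^{-s}$. Then also
\[
\|f_1\|_K\le2e^{H(t)},\qquad\|f_0\|_L\le2e^{\re\pr xt+d|t|}.
\]
Choose $p\in K$ with $\re\pr pt=H(t)$, and let $\tau=2/s$. Apply \eqref{TC} to $f_0$ and $f_1$, and
divide by $|e_t((1-\tau)p+\tau x)|$. We get
\[
1\le2e^{-(1-\tau)s+\tau d|t|}+2e^{-\tau s}=2e^{2-s+2d|t|/s}+2e^{-2}.
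\]
If $C$ is large, this is false for every $t$. So $\mathcal N(e_t)\ge e^{-s}$. By the Hahn--Banach
theorem there is a linear functional $\nu$ with $\nu(e_t)=1$ and $|\nu|\le e^s\mathcal N$. Take
$\varphi_t(z)=\nu(e_z)$.
\end{proof}

We now combine countably many of these families into one kernel, which serves all convex
neighborhoods of $Q$ at once.

\begin{lemma}\label{kernel}
There is a continuous function $W_t(z)$ on $\CC^N\times\CC^N$, entire in $z$, with the following
properties.
\begin{itemize}
\item[(i)] For every convex open $\Omega\supset Q$ there is a convex open $\Omega'\supset Q$ such
that, for each compact $L'\subset\Omega'$, there are a compact $L\subset\Omega$ and $C>0$ with
\[
|W_t(z)|\le C\exp(H_L(z)-H_{L'}(t)),\qquad z,t\in\CC^N .
\]
\item[(ii)] $e^{\pr wz}=\int_{\CC^N}e^{\pr wt}W_t(z)\,d\vol(t)$ for all $w\in\inn Q$ and $z\in\CC^N$.
\end{itemize}
\end{lemma}

\begin{proof}
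A convex open $\Omega\supset Q$ contains $E\times\inn K$, so it has the form $E\times\Omega_0$.
It therefore suffices to treat $Q=\CC$ and bounded $Q$, and then to multiply the kernels.

Let $Q=\CC$. Take $\chi\in C_0^\infty(-1,1)$ with $\chi=1$ near $0$ and
$\sum_{m\in\ZZ}\chi(s-m)=1$. Put
\[
\gamma(z,t)=\sum_{m\ge0}\chi(|t|-m)(z/t)^m,\qquad
W_t(z)=\frac1{\pi(z-t)}\frac{\partial\gamma}{\partial\bar t}(z,t).
\]
For $z=t$ we have $\gamma=1$ and $\partial\gamma/\partial\bar t=0$, so $W_t$ is a polynomial.
In the nonzero terms $cm\le|t|\le m+1$, whence $|z/t|^m\le(ca)^{-m}e^{a|z|}$ for all $a>0$. Thus
for each $b$ there is $a$ such that $\gamma$ and $\partial\gamma/\partial\bar t$ are
$O(e^{a|z|-b|t|})$. By the maximum principle the same holds for $W_t(z)$. This gives (i), and (ii)
is the Cauchy--Pompeiu formula for $t\mapsto e^{wt}\gamma(z,t)$.

Let now $Q$ be bounded, so that $n=N$ and $K=\overline Q$. All terms $o(|t|)$ below are
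independent of $z$.

\emph{Step 1. A smooth family.} Enumerate all good pairs $(x_k,L_k)$, $k\ge1$, in which $x_k$ is a
rational point and $L_k$ is a polytope with rational vertices. Let $\varphi_{k,t}$ and $C_k$ be
given by Lemma \ref{peak}. Put $\theta=1/(2n+2)$ and $\theta_k=2^{-k}\theta$. For $j\in\ZZ[i]^n$
choose $p_j\in\inn K$ with $\re\pr{p_j}j\ge H(j)-1$. Let $k(j)\to\infty$ as $|j|\to\infty$, so
slowly that $\sum_{k\le k(j)}C_k=o(|j|^{1/2})$. Define
\[
\Phi_j(z)=\prod_{k\le k(j)}\varphi_{k,\theta_kj}(\theta_kz)\prod_{k>k(j)}e^{\theta_k\pr{p_j}{z-j}} .
\]
Take $\chi\in C_0^\infty(\CC^n)$ with $\chi\ge0$ and $\sum_j\chi(t-j)=1$, and put
\[
p(t)=\sum_j\chi(t-j)p_j,\qquad\Phi(\xi,t)=\sum_j\chi(t-j)\Phi_j(j+\xi).
\]
The map $p$ takes values in $\inn K$, has bounded first derivatives, and satisfies
$H(t)-\re\pr{p(t)}t=O(1)$. Also $\Phi(0,t)=1$. With $z=t+\xi$, the function $\Phi$ and its first
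derivatives in the second argument are bounded by
\begin{equation}\label{F1}
\exp\bigl(\theta(H(z)-H(t))+o(|t|)\bigr).
\end{equation}
Moreover, for each fixed $k$ and all sufficiently large $|t|$,
\begin{equation}\label{F2}
\log|\Phi|\le(\theta-\theta_k)(H(z)-H(t))+\theta_k(H_{L_k}(z)-\re\pr{x_k}t)+o(|t|).
\end{equation}

\emph{Step 2. The kernel.} Put
\[
\gamma(\xi,t)=e^{-\theta\pr{p(t)}\xi}\Phi(\xi,t),\qquad
h(\xi,t)=\int_0^1(\operatorname{grad}_\xi\gamma)(s\xi,t)\,ds ,
\]
so that $\gamma=1+\pr h\xi$. The function $\Psi_t(z)=H(z)-\re\pr{p(t)}z$ is nonnegative, convex
and uniformly Lipschitz in $z$, and $\Psi_t(t)=O(1)$. Hence $\Psi_t\le\Psi_t(z)+O(1)$ on
$[t,z]+B$. From \eqref{F1} and Cauchy's estimates we get
\begin{equation}\label{h}
|\dbar_th(\xi,t)|\le(1+|\xi|)\exp\bigl(\theta\Psi_t(z)+o(|t|)\bigr).
\end{equation}
Since $h$ is analytic in $\xi$, it makes no difference whether $\xi$ or $z$ is held fixed in
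$\dbar_t$.

Fix $z$, and identify a vector function $(s_j(t))$ with the form $(2\pi i)^{-1}\sum s_jdt_j$.
Let $\nabla=\iota-\dbar_t$, where $\iota$ is contraction with
$2\pi i\sum(t_j-z_j)\partial/\partial t_j$. This is an antiderivation with $\nabla^2=0$. Hence the
form
\[
\mathcal W=e^{-\nabla p}\wedge(1-\nabla h)^{n+1}
=e^{\pr p\xi}e^{\dbar p}\wedge(\gamma+\dbar h)^{n+1}
\]
satisfies $\nabla\mathcal W=0$. Its component of degree $0$ equals $1$ at $t=z$. Define
$W_t(z)\,d\vol(t)$ to be its component of bidegree $(n,n)$.

As $(\dbar h)^{n+1}=0$, every term of $\mathcal W$ contains a factor $\gamma$. Each of the other
$n$ factors $\gamma$ or $\dbar h$ is bounded by the right side of \eqref{h}. Since
$1-\theta-n\theta=\frac12$, all coefficients of $\mathcal W$ are bounded by
\[
(1+|z|)^n\,|\Phi|\exp\bigl(\tfrac12\re\pr{p(t)}z+n\theta H(z)-(1-\theta)H(t)+o(|t|)\bigr).
\]
Put $X_k=(1-\theta_k)K+\theta_kx_k$ and $Y_k=(1-\theta_k)K+\theta_kL_k$. Inserting \eqref{F1} and
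\eqref{F2}, we obtain
\begin{align}
|\mathcal W|&\le(1+|z|)^n\exp\bigl(H_{(p(t)+K)/2}(z)-H(t)+o(|t|)\bigr),\label{W1}\\
|\mathcal W|&\le(1+|z|)^n\exp\bigl(H_{Y_k}(z)-H_{X_k}(t)+o(|t|)\bigr).\label{W2}
\end{align}
The first bound holds for all $t$. The second holds for each fixed $k$ and large $|t|$.

The full Bochner--Martinelli form $\mathcal B$ is bounded away from $z$ and satisfies
$\nabla\mathcal B=1-[z]$, where $[z]$ is the point mass \cite{And}. Therefore
\[
-\dbar_t(\mathcal B\wedge e^{\pr wt}\mathcal W)_{n,n-1}=e^{\pr wt}W_t(z)\,d\vol(t)-e^{\pr wz}[z].
\]
For $w\in\inn K$ the form $e^{\pr wt}\mathcal W$ decays exponentially in $t$, by \eqref{W1}.
Stokes' theorem now gives (ii).

\emph{Step 3. Proof of} (i). Let $\Omega'$ be the interior of the convex hull of all $X_k$ with
$L_k\subset\Omega$. Let $q\in Q$. Every compact subset of $\Omega$ lies in a rational polytope in
$\Omega$. So, by (TC), $q$ is interior to the convex hull of finitely many $x_k$ with
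$L_k\subset\Omega$. It is then also interior to the convex hull of the corresponding points
$q+\theta_k(x_k-q)\in X_k$. Thus $Q\subset\Omega'$.

If $L'\subset\Omega'$ is compact, then for some $\varepsilon>0$ the set $L'+\varepsilon B$ lies in
the convex hull of finitely many $X_k$ with $L_k\subset\Omega$. The corresponding $Y_k$ are compact
in $\Omega$, because $K\subset\overline\Omega$. For large $|t|$ use \eqref{W2} with one of these
$k$ for which $H_{X_k}(t)\ge H_{L'}(t)+\varepsilon|t|$. For the remaining bounded set of $t$ use
\eqref{W1}; there the sets $(p(t)+K)/2$ stay in a compact subset of $\inn K$. The factor
$(1+|z|)^n$ is absorbed by slightly enlarging $L$.
\end{proof}

\subsection{The main result}

\begin{theorem}
For an arbitrary nonempty convex set $Q\subset\CC^N$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] Every nonzero operator $F(D):A(Q)\to A(Q)$, with $F$ entire of exponential type zero,
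has a CLRI.
\item[(ii)] The single operator $F_0(D):A(Q)\to A(Q)$ has a CLRI.
\item[(iii)] $Q$ satisfies (TC).
\item[(iv)] There are linear functionals $c_j$ on $A(Q)$, $j\in\ZZ[i]^N$, such that
$f=\sum_jc_j(f)e_j$ for all $f\in A(Q)$ in the following sense. For every open $\Omega\supset Q$
there is a convex open $\Omega'\supset Q$ such that $\sum_j|c_j(f)|\,\|e_j\|_{L'}$ is a continuous
seminorm on $A(\Omega)$ for each compact $L'\subset\Omega'$, and the sum of the series has the same
germ on $Q$ as $f$.
\item[(v)] For every convex compact set $M$, every regular convolution operator
$T_\mu:A(Q+M)\to A(Q)$ has a CLRI.
\end{itemize}
\end{theorem}

\begin{proof}
(v)$\Rightarrow$(i) follows from Remark 1, (i)$\Rightarrow$(ii) is trivial, and
(ii)$\Rightarrow$(iii) is Lemma \ref{nec}.

(iii)$\Rightarrow$(iv): By Lemma \ref{ext} we need only consider convex $\Omega$. We use the
Ehrenpreis--Martineau theorem (see \cite[\S4.5]{Hor}) in this form: for compact $L\subset\Omega$,
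the entire functions bounded by $e^{H_L}$ are the Laplace transforms of an equicontinuous set of
functionals on $A(\Omega)$. By Lemma \ref{kernel}(i) there are thus $\nu_t\in A(\Omega)'$ with
$\nu_t(e_z)=W_t(z)$, and
\[
\sup_t|\nu_t(f)|\,e^{H_{L'}(t)}
\]
is a continuous seminorm on $A(\Omega)$ for each compact $L'\subset\Omega'$. Polynomials are dense
in $A(\Omega)$ for every convex $\Omega$. Hence $\nu_t(f)$ is continuous in $t$ and depends only on
the germ of $f$. Replacing $L'$ by $L'+\varepsilon B$, we see that
$f\mapsto\int\nu_t(f)e_t\,d\vol(t)$ maps $A(\Omega)$ continuously into $A(\Omega')$. By
Lemma \ref{kernel}(ii) it reproduces all $e_z$. By density it reproduces every $f\in A(\Omega)$ on
$\Omega\cap\Omega'$.

To pass to a series, we use the Weierstrass $\sigma$-function of $\ZZ[i]$. It satisfies
$|\sigma(s)|\asymp\dist(s,\ZZ[i])e^{\pi|s|^2/2}$, and the residue theorem gives the classical formula
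\[
e^{ws}=\sum_{j\in\ZZ[i]}\frac{\sigma(s)}{\sigma'(j)(s-j)}\,e^{wj}.
\]
Apply it in each variable to the difference between $t$ and a nearest lattice point. We get
$e_t=\sum_ja_j(t)e_j$, with measurable $a_j$ such that $|a_j(t)|\le Ce^{-|t-j|^2}$. The functionals
$c_j(f)=\int a_j(t)\nu_t(f)\,d\vol(t)$ satisfy (iv).

(iv)$\Rightarrow$(v): We have $\log|\widehat\mu(z)|\le H_M(z)+o(|z|)$. Fix a small $\varepsilon>0$
and let $|j|$ be large. Restrict $\widehat\mu$ to a complex line through $j$ and a point where the
maximum in \eqref{reg}, with $t=j$, is attained. The minimum modulus theorem
\cite[Ch.~I, Theorem 11]{Levin} gives a circle in this line, with center $j$ and radius at most
$\varepsilon|j|$, on which $\log|\widehat\mu|\ge H_M(j)-C\varepsilon|j|$. Here $C$ depends only on
$M$. Let $\varepsilon\to0$ slowly, and for the finitely many remaining $j$ take any circle free of
zeros. We obtain vectors $b_j$ with $|b_j|=o(|j|)$ and
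\[
\log|\widehat\mu(j+\zeta b_j)|\ge H_M(j)-o(|j|),\qquad|\zeta|=1 .
\]
The entire functions
\[
y_j=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{e_{j+\zeta b_j}}{\widehat\mu(j+\zeta b_j)}\frac{d\zeta}\zeta
\]
satisfy $T_\mu y_j=e_j$ and $\|y_j\|_{L'+M}\le C_{L',\varepsilon}\|e_j\|_{L'+\varepsilon B}$ for every
compact $L'$ and $\varepsilon>0$. Hence $Rf=\sum_jc_j(f)y_j$ maps each $A(\Omega)$ continuously
into $A(\Omega'+M)$. So $R:A(Q)\to A(Q+M)$ is linear and continuous, and $T_\mu Rf=f$.
\end{proof}

\begin{remark}
The construction of $c_j$ uses only $\overline Q$. Thus one formula gives a CLRI simultaneously for
all sets that satisfy (TC) and have the same closure.
\end{remark}

\section{The criterion in terms of Green functions}

\subsection{Local conditions at the boundary}

From now on $Q$ is bounded, $K=\overline Q$, and $0\in G=\inn Q$. Put $\omega=Q\cap\partial K$ and
$\omega_0=\partial K\setminus Q$. We call $Q$ \emph{separated} if no supporting hyperplane of $K$
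meets both $\omega$ and $\omega_0$. Open sets, compact sets, sets with strictly convex closure, and
the bounded sets of \cite{MK2} (see \cite[Lemma 2.1]{MK1}) are separated.

Let $g$ be the pluricomplex Green function of $G$ with pole at $0$. By Lempert's theorem
\cite{Lem,JP}, $e^{g(w)}$ is the supremum of $|f(w)|$ over analytic maps $f$ from $G$ to the unit
disc with $f(0)=0$. It is also the infimum of those $r\in(0,1)$ for which some analytic disc
$\phi$ in $G$ has $\phi(0)=0$ and $\phi(r)=w$.

Let $V$ be the Siciak function of $K$, that is, the upper envelope of the plurisubharmonic
functions $u\le\log^+|w|+O(1)$ with $u\le0$ on $K$. It is continuous, and it equals the supremum
of $(\deg f)^{-1}\log|f|$ over nonconstant polynomials with $\|f\|_K\le1$ \cite[Ch.~5]{Klimek}.

\begin{definition}
Let $p\in\partial K$. We call $K$ \emph{outer regular} at $p$ if $V(w)\le C\dist(w,K)$ for all $w$
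near $p$. We call $K$ \emph{inner regular} at $p$ if $g(w)\le-c\dist(w,\partial K)$ for some $c>0$
and all $w\in G$ near $p$.
\end{definition}

\begin{remark}
(i) Let $K\subset RB$ and $b>0$. If $\psi$ is plurisubharmonic in $\CC^N$, $\psi\le0$ on $K$ and
$\psi\le b$ on $2RB$, then $\psi\le bV/\log2$ on $2RB$. Indeed, the function
$\max\{b^{-1}\psi\log2,\ \log(|w|/R)\}$, continued by $\log(|w|/R)$ outside $2RB$, competes in the
definition of $V$.

(ii) Let $b,c>0$. If $\psi\le0$ is plurisubharmonic in $G$ and $\psi\le-b$ on the compact set
$\{g\le-c\}$, then $\psi\le b\max\{g/c,-1\}$. This is the three circles theorem on the discs
$\phi$ above.

(iii) For $0<\theta<1$ there is $c_\theta>0$ such that, for all $k\in K$,
\begin{align*}
V(\theta w+(1-\theta)k)&\le V(w), &&w\in\CC^N,\\
g(\theta w+(1-\theta)k)&\le c_\theta\max\{g(w),-1\}, &&w\in G .
\end{align*}
The first inequality follows from the definition of $V$, and the second from (ii).
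\end{remark}

\begin{theorem}
Let $Q$ be separated. The assertions of Theorem 1 hold if and only if $K$ is outer regular at every
point of $\omega$ and inner regular at every point of $\omega_0$.
\end{theorem}

\begin{proof}
Since $Q$ is separated, $(p_0+q)/2\in G$ whenever $p_0\in\omega_0$ and $q\in Q$.

\emph{Necessity.} Let $q\in\omega$, and take $L$ and $\delta$ from (TC) for $\Omega=\CC^N$. Let
$w\notin K$ be close to $q$, and let $p$ be the nearest point of $K$. Then $w=(1-\tau)p+\tau x$ with
$\tau=2|w-p|/\delta$ and $x\in B(q,\delta)$. By \eqref{TC}, $V(w)\le\tau\max_LV$.

Let $p_0\in\omega_0$. The open cone $\Omega=\bigcup_{s>0}(p_0+s(G-p_0))$ contains $Q$. Take $L$ from
(TC) for this $\Omega$ and $q=0$. There are $\theta,r\in(0,1)$ such that
$(1-\theta)p+\theta L\subset rG$ for all $p\in\partial K$ near $p_0$. Applying \eqref{TC} with $x=0$
to $w\mapsto f((1-\theta)p+\theta w)$, we get
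\[
|f((1-\theta\tau)p)|\le\|f\|_G^{1-\tau}\|f\|_{rG}^\tau .
\]
By dilation and polynomial approximation this holds for all bounded $f\in A(G)$. If $|f|<1$ and
$f(0)=0$, then $\|f\|_{rG}\le r$ by the Schwarz lemma. Hence $g((1-\theta\tau)p)\le\tau\log r$, which
gives inner regularity at $p_0$.

\emph{Sufficiency.} Fix an open $\Omega\supset Q$ and $q\in Q$. For a polynomial $f\not\equiv0$
put $\psi=\log|f|-\log\|f\|_K$ and $b=\max_L\psi$. We must choose $L$ and $\delta$ so that
\begin{equation}\label{goal}
\psi(y)\le\tau b,\qquad y=(1-\tau)p+\tau x .
\end{equation}
Enlarging $L$ preserves \eqref{goal}. So, by compactness, it suffices to treat all $p$ near a given
$p_0\in K$. Let $X=[p_0,q]$ if $p_0\in Q$, and $X=[(p_0+q)/2,q]$ otherwise. Then $X\subset Q$. We
take $L\supset X+\rho_0B$, where $\rho_0>0$ is so small that this set lies in $\Omega$. By outer
regularity and compactness, $V\le C\dist(\cdot,K)$ near $X$.

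Let $K\subset RB$, and fix $\theta\in(0,1)$ with $6R\theta\le\rho_0$. Let $y$ be near $X$, and let
$k$ be the nearest point of $K$. The homothety $w\mapsto k+\theta(w-k)$ maps $K$ into $K$ and $2RB$
into $L$. Compose $\psi$ with it, and apply Remark 3(i) at the point $k+(y-k)/\theta$. We find
$C_1>0$ and $\rho\in(0,\rho_0)$, independent of $f$, such that
\begin{equation}\label{loc}
\psi(y)\le C_1b\dist(y,K)\qquad\text{if }b>0\text{ and }y\in X+\rho B .
\end{equation}
Let $\delta\le1/C_1$ be small and $p$ close to $p_0$. Suppose that $p_0\in Q$ or $\tau\ge1/2$. Then
the point $y$ in \eqref{goal} lies in $X+\rho B$, and $\dist(y,K)\le\tau\delta$. For $b>0$,
\eqref{goal} follows from \eqref{loc}. For $b\le0$ we have $\psi(y)\le b\le\tau b$.

There remains the case $p_0\in\omega_0$, $\tau<1/2$. The point $(p+x)/2$ stays in a compact subset
of $G$, so $y\in G$ and $\dist(y,\partial K)\ge c'\tau$. Hence $g(y)\le-c\tau$ for some $c>0$. For
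small $\tau$ this is inner regularity, and for the other $\tau$ it follows by compactness. Add the
compact set $\{g\le-c\}$ to $L$. For $b\ge0$, \eqref{goal} is trivial, and for $b<0$ it follows from
Remark 3(ii).
\end{proof}

If $K$ is the unit ball of a complex norm, then $g=\log\|w\|$ and $V=\log^+\|w\|$. This gives the
following.

\begin{corollary}
The assertions of Theorem 1 hold for every separated set whose closure is the unit ball of a
complex norm. In particular, they hold for the union of the open Euclidean ball with an arbitrary
subset of its boundary.
\end{corollary}

\begin{remark}
A set satisfying (TC) need not be separated. Let $Q=\{|w_1|<1,\ |w_2|\le1\}$. Given $\Omega$ and $q$,
fix $r$ with $|q_1|<r<1$. For small $\delta$ the set $L=\{|w_1|\le e^{r-1},\ |w_2|\le e^\delta\}$ lies
in $\Omega$. The point $y=(1-\tau)p+\tau x$ has $|y_1|\le e^{\tau(r-1)}$ and $|y_2|\le e^{\tau\delta}$.
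So \eqref{TC} follows from the three circles theorem for bidiscs.
\end{remark}

\subsection{A body for which a mixed structure is necessary}

\begin{theorem}
There is a convex body $K\subset\CC^2$ with two points $p_+,p_-\in\partial K$ having the following
property. A separated set $Q$ with closure $K$ satisfies the assertions of Theorem 1 if and only
if $p_+\in Q$ and $p_-\notin Q$. The sets $K\setminus\{p_-\}$ and $(\inn K)\cup\{p_+\}$ are convex
and separated. Thus the assertions hold for them, and fail for both $K$ and $\inn K$.
\end{theorem}

\begin{proof}
Let $\ee=(1,0)$ and $\sigma=\pm1$. Small numbers $r,\eta>0$ will be fixed in Step 2. For $u$ in the
half-disc $D=\{\re u\ge0,\ |u|\le r\}$ and for $0\le t\le r$ put
\[
\gamma_\sigma(u)=\bigl(\sigma u+u^2,\ \tfrac15u\log u\bigr),\qquad
\beta(t)=\bigl(-\tfrac12t,\ -\tfrac15t\log t\bigr),
\]
with value $0$ at $0$. Let
\[
\Gamma_+=\gamma_+([-ir,ir])\cup\beta([0,r]),\qquad\Gamma_-=\gamma_-(D)\cup\beta([0,r]).
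\]
Let $K_\sigma$ be the convex hull of the balls $b(y)=y-\eta|y|\ee+\eta|y|B$, $y\in\Gamma_\sigma$.
It is compact, and it lies in $B$ for small $r$. Put $p_\pm=\pm3\ee$ and
\[
K=\conv\bigl((p_++K_+)\cup(p_--K_-)\bigr).
\]
When studying $p_\sigma$ we use the local coordinate $w$ of the point $p_\sigma+\sigma w$. In this
coordinate, $K$ is the convex hull of $K_\sigma$ and a compact subset of $\{\re w_1\le-5\}$.

\emph{Step 1. Geometry of $K$.} In local coordinates $\re w_1<0$ on $K\setminus\{0\}$. Suppose that
$\re\pr wa\le0$ on $K$. Apply this to $b(y)$ with $y=\gamma_\sigma(\pm it)$, divide by $|y|$, and let
$t\to0$. We get $\pm\im a_2+\eta(|a|-\re a_1)\le0$, so $a=|a|\ee$. Thus $K$ has exactly one
supporting hyperplane at $p_\sigma$, and it meets $K$ only at $p_\sigma$. It follows that the two
sets in the theorem are convex and separated. It also follows that the open segment $(p_-,p_+)$
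lies in $G=\inn K$.

Put $d(k)=\min_\sigma|k-p_\sigma|$. We claim that, for some $c_0>0$,
\begin{equation}\label{balls}
\text{each $k\in K$ lies in a closed ball of radius $c_0d(k)$ contained in $K$.}
\end{equation}
A generating ball of radius $\rho$ lies within distance $C\rho$ of $p_+$ or $p_-$, and convex
combinations of balls are balls. So $k$ lies in a ball in $K$ of radius at least
$C^{-1}\dist(k,[p_-,p_+])$. This proves \eqref{balls} unless that distance is small compared with
$d(k)$. In the latter case, use that each $k'\in[p_-,p_+]$ is the center of a ball in $K$ of radius
$cd(k')$.

\emph{Step 2. A curve of almost supporting functionals.} For $\re\zeta>0$ put
\[
\Lambda(\zeta)=\log(2+1/\zeta),\qquad m(\zeta)=\Lambda(\zeta)^{-\sigma/10}\bigl(1,\ 1/\Lambda(\zeta)\bigr).
\]
Write $\Lambda=l+i\vartheta$. Then $|\vartheta|\le\pi/2$ and $e^{-l}\le\min\{|\zeta|,1/2\}$. For large
$l$ the vector $a=l^{\sigma/10}m(\zeta)$ has components
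\[
a_1=1-\frac{i\sigma\vartheta}{10\,l}+O(l^{-2}),\qquad
a_2=\frac1l-\Bigl(1+\frac\sigma{10}\Bigr)\frac{i\vartheta}{l^2}+O(l^{-3}).
\]
Hence
\[
H_{b(y)}(a)=\re\pr ya+\eta|y|(|a|-\re a_1)\le\re\pr ya+C\eta|y|/l^2 .
\]
Let $\rho=e^{-s}$ be the modulus of the parameter of $y\in\Gamma_\sigma$. For small $r$ we have
$|y|\le\rho s$.

Suppose first that $s\le1.1\,l$. For $y=\gamma_\sigma(u)$ with $u=\xi+it=\rho e^{i\varphi}$, we have
$\re y_2=-(s\xi+t\varphi)/5$ and $\im y_2=(\xi\varphi-st)/5$. Therefore
\[
\re\pr ya\le(\sigma+r)\xi+\frac1l\Bigl(-\frac{t\varphi}5+\kappa\,\vartheta t\Bigr)
+C\Bigl(r+\frac1l\Bigr)\frac\rho l,
\]
where $C$ is absolute and $\kappa=\frac1{10}-\frac15(1+\frac\sigma{10})\frac sl$. We have
$|\kappa|\le0.15$ and $t\varphi\ge\pi\rho/2-\pi\xi$. So
\[
-\frac{t\varphi}5+\kappa\,\vartheta t\le-\frac{\pi\rho}{40}+\frac{\pi\xi}5 .
\]
Either $\xi=0$ or $\sigma=-1$. Thus $\re\pr ya\le-\rho/(20\,l)$ if $r$ is small and $l$ is large.
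The same bound holds for $y=\beta(\rho)$, since then
$\re\pr ya=\rho(-\frac12+\frac s{5l}+O(l^{-2}))$. As $|y|\le1.1\rho l$, we can fix $\eta$ so small
that $H_{b(y)}(a)\le0$ in all these cases.

If $s>1.1\,l$, then $H_{b(y)}(a)\le C|y|\le Cle^{-1.1\,l}$. On the compact subset of
$\{\re w_1\le-5\}$ we have $\re\pr wa<0$ for large $l$. For bounded $l$ the vector $m(\zeta)$ is
bounded. Altogether, with $\varepsilon=1/20$,
\[
H_K(m(\zeta))\le Ce^{-(1+\varepsilon)l}\le C\min\{|\zeta|^{1+\varepsilon},1\}.
\]
Put $h(\zeta)=C_2\zeta/(1+\zeta^\varepsilon)$. Since
$\re(\zeta(1+\bar\zeta^{\varepsilon}))\ge|\zeta|^{1+\varepsilon}\sin(\pi\varepsilon/2)$, we have
$\re h>0$ and, for large $C_2$,
\begin{equation}\label{cert}
\re\pr w{m(\zeta)}\le\re h(\zeta),\qquad w\in K,\ \re\zeta>0 .
\end{equation}

\emph{Step 3. $K$ is not inner regular at $p_+$.} Otherwise $g(-\tau\ee)\le-c_1\tau$ for small
$\tau>0$. The pole of $g$ has local coordinate $-3\ee$. By Lempert's theorem there are $c>0$ and
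analytic maps $\phi_\tau$ of the right half-plane into $G$ with $\phi_\tau(1)=-3\ee$ and
$\phi_\tau(c\tau)=-\tau\ee$. For $\delta>0$ the harmonic function
\[
U(\zeta)=\re h(\delta\zeta)-\re\pr{\phi_\tau(\zeta)}{m(\delta\zeta)}
\]
is nonnegative by \eqref{cert}. Harnack's inequality gives
\[
3\Lambda(\delta)^{-1/10}\le U(1)\le\frac{U(c\tau)}{c\tau}\le C_2\delta+\frac1c\Lambda(\delta c\tau)^{-1/10}.
\]
Letting $\tau\to0$, we get $3\Lambda(\delta)^{-1/10}\le C_2\delta$. This is false for small $\delta$.

\emph{Step 4. $K$ is not outer regular at $p_-$.} Put
\[
\psi(w)=\sup\bigl(\{0\}\cup\{\re\zeta:\ \re\zeta>0,\ \pr w{m(\zeta)}=2h(\zeta)\}\bigr).
\]
As $\zeta\to\infty$, $m$ is bounded and $|h|\to\infty$. So the roots are bounded, locally uniformly
in $w$. For $\delta>0$ the function $\max\{\psi,\delta\}$ is therefore, locally, the maximum of
$\delta$ and the real parts of the roots of a monic polynomial with analytic coefficients. Such a
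function is plurisubharmonic, and hence so is $\psi$. By \eqref{cert}, $\psi=0$ on $K$. By
Remark 3(i), $\psi\le CV$ near $K$.

For $\tau>0$ the equation $\tau\Lambda(x)^{1/10}=2h(x)$ has a root $x_\tau>0$, and $x_\tau\to0$ as
$\tau\to0$. Since $h(x)\le C_2x$,
\[
\psi(\tau\ee)/\tau\ge x_\tau/\tau\ge\Lambda(x_\tau)^{1/10}/(2C_2)\to\infty .
\]
Hence $V(\tau\ee)/\tau\to\infty$.

\emph{Step 5. $K$ is outer regular at every $p\ne p_-$.} Work first at $p_+$. The function
$V\circ\gamma_+$ is continuous on $D$, subharmonic inside, and zero on $[-ir,ir]$. So
$V(\gamma_+(t))\le Ct$ for $0<t<r$. We have $-\gamma_+(t)=\beta(t)-(t/2+t^2)\ee$, and therefore
$-\gamma_+(t)+\frac t2B\subset b(\beta(t))$ for small $t$. Remark 3(iii) with $\theta=1/2$ gives
$V\le Ct$ on $\frac t4B$. Thus $V(w)\le C|w|$ near $p_+$, in local coordinates.

Now let $w\notin K$ be near $p\ne p_-$. Let $k$ be the nearest point of $K$, and take the ball
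\eqref{balls}, of radius $\rho=c_0d(k)$. We have $V=0$ on it and $V\le C\rho$ on the concentric ball
of radius $2\rho$. For $p=p_+$ this was just proved, and for other $p$ the radius $\rho$ is bounded
below. If $|w-k|\le\rho$, the three circles theorem gives $V(w)\le C|w-k|$. The case $|w-k|>\rho$
occurs only for $p=p_+$, and then $V(w)\le C|w|\le C'|w-k|$.

\emph{Step 6. $K$ is inner regular at every $p\ne p_+$.} Work first at $p_-$. No nonzero complex
linear function is constant on $\gamma_-(D)$. So the maximum principle gives
$\gamma_-(\inn D)\subset G$. Hopf's lemma for $g\circ\gamma_-$ gives $g(\gamma_-(t))\le-ct$ for small
$t>0$. The midpoint of $\gamma_-(t)$ and $\beta(t)$ is $-(3t/4-t^2/2)\ee$. By Remark 3(iii),
\begin{equation}\label{axis}
g(-t\ee)\le-c't\qquad\text{for small }t>0 .
\end{equation}

Let $w\in G$ be near $p\ne p_+$, and let $k$ be a nearest point of $\partial K$. The ball
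$w+|w-k|B$ and the ball \eqref{balls} touch the same supporting hyperplane at $k$. Let $z+\rho B$ be
the larger of them. Then $w\in[z,k]$. We claim that $g\le-c''\rho$ on $z+\frac\rho2B$. For
$p\ne p_-$ this follows by compactness, since $\rho$ is bounded below. For $p=p_-$ we have
$|z|\le C\rho$ in local coordinates. Hence, for a fixed small $\theta$,
\[
z+\tfrac\rho2B\subset\theta(-\rho\ee)+(1-\theta)(z+\rho B),
\]
and the claim follows from \eqref{axis} and Remark 3(iii). The three circles theorem now gives
$g(w)\le-c''(\rho-|w-z|)=-c''|w-k|$.

The theorem follows from Steps 3--6 and Theorem 2.
\end{proof}

\end{document}
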